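\documentclass[12pt]{article}

\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\large\bfseries}
\usepackage[english]{babel}
\usepackage{mathtools, amssymb, bm}
\usepackage{hyperref}

\renewcommand{\imath}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bG}{\bm{\Gamma}}
\newcommand{\Lt}{\mathrm{L}^2}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf \large Joukowski map and hypergeometry: \\[6pt]
open $SL(2,\mathbb{C})$ spin chain with one site}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.1cm}

\begin{abstract} \noindent
We give a short proof of the theorem of Antonenko, Belousov, Derkachov and Valinevich that the eigenfunctions of the $B$-element for the one-site open $SL(2,\mathbb{C})$ spin chain are orthogonal and complete. The eigenfunction transform is factorized into Mellin transforms, multiplications by phases and the substitution $t \mapsto t + 1/t$. Each factor is unitary after normalization, so both relations follow at once, for all values of the parameters. The only special function integral needed is the complex beta integral.
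\end{abstract}

\tableofcontents

\section{Introduction}

Separation of variables for a spin chain starts from a basis of eigenfunctions of the element $B(u)$ of the monodromy matrix. For noncompact $SL(2,\mathbb{C})$ chains the spectrum is continuous, and having a basis means that a certain integral transform is unitary. For the closed chain the eigenfunctions were found in~\cite{DKM} and unitarity was established in~\cite{M}. The open chain with a general boundary matrix~\cite{S} was treated in~\cite{ABDV} for one site and in~\cite{ADV} for any number of sites. The resulting basis is used to separate variables in~\cite{KA}.

Our subject is the main result of~\cite{ABDV}, the \textit{orthogonality and completeness of the one-site eigenfunctions}. There the two relations are derived separately. Orthogonality comes from a diagram calculation with the chain and star-triangle relations. Completeness comes from a regularized triple Mellin-Barnes integral, the complex Gustafson integral~\cite{DM,SS} and a limit producing a delta function. The proof of completeness in~\cite{ADV} also rests on a Gustafson integral.

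We observe that the Mellin transform of an eigenfunction agrees, up to a phase independent of the eigenvalue, with the Mellin transform of a plane wave carried through the Joukowski map $t \mapsto t + 1/t$. This reduces both relations to the Plancherel theorem on a cylinder. The star-triangle relation, the Gustafson integral and the removal of a regularization are not needed. All interchanges of integrals are justified by absolute convergence.

The idea has precedents. Koornwinder~\cite{K} wrote the real Jacobi transform as a composition of fractional integrals and the Fourier cosine transform, and factorization by Mellin multipliers is a standard device for real index transforms~\cite{Y}. Molchanov and Neretin~\cite{MN} proved unitarity of a related complex transform, acting on a different Hilbert space, by means of asymptotics and bispectrality. They treat its leading asymptotic term with the Plancherel formula for functions invariant under $t \mapsto 1/t$~\cite[Section~9.4]{MN}. Finally, our formula~\eqref{I} is the Mellin inverse of the Mellin-Barnes representation of~\cite{ABDV}, and we derive it directly. What we add is the exact comparison~\eqref{key} and the factorization that it implies.

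\section{Open $SL(2,\mathbb{C})$ spin chain}

We follow the conventions of~\cite{ABDV}. The Hilbert space is $\Lt(\mathbb{C})$, with
\begin{equation}
	\langle \Phi_1 | \Phi_2 \rangle = \int \dd^2 z \; \overline{\Phi_1(z)} \, \Phi_2(z), \qquad \dd^2 z = \dd \Re z \; \dd \Im z .
\end{equation}
Parameters come in pairs $(a, \bar{a})$, where $\bar{a}$ need not be the complex conjugate of~$a$. For coordinates and functions the bar does mean conjugation. If $a - \bar{a} \in \mathbb{Z}$, we put
\begin{equation}
	[z]^a = z^a \bar{z}^{\bar{a}}, \qquad
	\bG(a) = \frac{\Gamma(a)}{\Gamma(1 - \bar{a})}, \qquad
	\wt(a) = \frac{\Re(a + \bar{a})}{2} .
\end{equation}
We call $\wt(a)$ the \textit{weight}, so that $|[z]^a| = |z|^{2\wt(a)}$. In exponents and in arguments of $\bG$ and $\wt$ a letter stands for the whole pair, and a real number $\rho$ stands for $(\rho,\rho)$. Elsewhere a non-bold letter is the first component. We also abbreviate
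\begin{equation}
	\bG(a,b) = \bG(a)\,\bG(b), \quad \bG(a \pm b) = \bG(a+b, a-b), \quad \Delta = (1,0), \quad \Delta' = (0,1).
\end{equation}
The classical facts about $\bG$ that we use are listed in Appendix~\ref{app:gamma}.

Fix $\sigma \in \{0, 1/2\}$. For real $\varepsilon$ let $X_\varepsilon$ be the set of pairs
\begin{equation}\label{X}
	\bm{y} = (y, \bar{y}) = \Bigl( \frac{m}{2} + \varepsilon + \imath\tau, \; -\frac{m}{2} + \varepsilon + \imath\tau \Bigr), \qquad m \in \mathbb{Z} + \sigma, \quad \tau \in \mathbb{R},
\end{equation}
with the measure $\int \mathcal{D}\bm{y} = \sum_m \int \dd\tau$. Write $X = X_0$. A function of $\bm{y}$ is called \textit{regular} in a strip $|\varepsilon| < c$ if, for each fixed $m$, it is holomorphic in $\varepsilon + \imath\tau$ and polynomially bounded in every closed substrip.

\subsection{Eigenfunctions for one site}

The model depends on a spin $(s,\bar{s})$ and on boundary parameters $(g, \bar{g})$ and~$\gamma$. They are arbitrary subject to
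\begin{equation}\label{param}
	(s, \bar{s}) \in X_{1/2}, \qquad (g, \bar{g}) \in X_{1/2}, \qquad \gamma \in \mathbb{C} \setminus \{0\} .
\end{equation}
For one site $B(u) = (u - \frac{1}{2})(u^2 - H^s)$, where
\begin{equation}\label{H}
	H^s = (z^2 - \gamma^2) \, \partial_z^2 + \bigl( (2s+1) z + (2g - 1)\gamma \bigr) \, \partial_z + s^2 .
\end{equation}
Its antiholomorphic partner $\bar{H}^{\bar{s}}$ is obtained by replacing $z, s, g$ with $\bar{z}, \bar{s}, \bar{g}$ and $\gamma$ with its complex conjugate. The joint eigenfunctions of~\cite{ABDV}, with eigenvalues $x^2$ and $\bar{x}^2$, are labelled by $\bm{x} \in X$:
\begin{equation}\label{Psi}
	\begin{aligned}
		\Psi_{\bm{x}}(z) & = [2\gamma]^{s-x} \, \bG(g - x, \, 1 - s + x) \; [z+\gamma]^{g-s} \, [z-\gamma]^{1-s-g} \\[4pt]
		& \times \int \dd^2 w \; [w - z]^{s-x-1} \, [w+\gamma]^{x-g} \, [w-\gamma]^{x+g-1} .
	\end{aligned}
\end{equation}
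We take this formula as the definition. The eigenvalue equations play no part in the proof, but we verify them in Appendix~\ref{app:eigen}.

\subsection{Main result}

For compactly supported $\Phi \in \Lt(\mathbb{C})$ put
\begin{equation}\label{T}
	[T\,\Phi](\bm{x}) = \int \dd^2 z \; \overline{\Psi_{\bm{x}}(z)} \, \Phi(z), \qquad\quad
	\mu(\bm{x}) = \frac{1}{4\pi^4} \Bigl| \frac{x}{\gamma} \Bigr|^2 .
\end{equation}

\noindent\textbf{Theorem.} \textit{For both values of $\sigma$ and all parameters~\eqref{param}, the map $T$ extends to a unitary operator from $\Lt(\mathbb{C})$ onto the subspace of even functions in $\Lt(X, \mu \, \mathcal{D}\bm{x})$. The orthogonality and completeness relations}
\begin{gather}
	\label{orth}
	\langle \Psi_{\bm{y}} | \Psi_{\bm{x}} \rangle = \frac{\delta(\bm{x} - \bm{y}) + \delta(\bm{x} + \bm{y})}{2 \, \mu(\bm{x})}, \\[4pt]
	\label{compl}
	\int_X \mathcal{D}\bm{x} \; \mu(\bm{x}) \, \Psi_{\bm{x}}(z) \, \overline{\Psi_{\bm{x}}(w)} = \delta^2(z - w)
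\end{gather}
\textit{hold after integration with test functions, in the form \eqref{orth-2} and \eqref{compl-2}.}

\medskip

Here the delta functions refer to the measures $\mathcal{D}\bm{x}$ and $\dd^2 z$. In Section~\ref{sec:psi} we find the Mellin transform of the eigenfunctions. In Section~\ref{sec:J} we meet the same expression in an elementary unitary transform. Section~\ref{sec:proof} deduces the theorem from this coincidence.

\section{Eigenfunctions}\label{sec:psi}

\subsection{Euler integral}

Substitute $z = \gamma(1 - 2v)$ and $w = \gamma(1 - 2vt)$ in~\eqref{Psi}. The powers of $2\gamma$ and of $v$ cancel, and the reflection formula~\eqref{refl} gives
\begin{gather}
	\label{PsiG}
	\Psi_{\bm{x}}(z) = [1 - v]^{g-s} \, G_{\bm{x}}(v), \\[4pt]
	\label{G}
	G_{\bm{x}}(v) = \frac{\bG(g - x)}{\bG(s - x)} \int \dd^2 t \; [t]^{g+x-1} \, [1-t]^{s-x-1} \, [1 - vt]^{x-g} .
\end{gather}
The factor $[1-v]^{g-s}$ has modulus one. So do both gamma functions, because their arguments have weight $1/2$. Putting $u = vt$ we get, uniformly in $\bm{x} \in X$,
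\begin{equation}\label{bound}
	|G_{\bm{x}}(v)| \le b(v) = \int \frac{\dd^2 u}{|u| \, |1 - u| \, |v - u|} .
\end{equation}
Thus the integral~\eqref{G} converges absolutely for $v \neq 0, 1$. The function $b$ is the convolution of $|u(1-u)|^{-1} \in \mathrm{L}^{4/3}$ with $|u|^{-1} \in \mathrm{L}^{4/3} + \mathrm{L}^4$. By Young's inequality $b \in \Lt + \mathrm{L}^\infty$, so $b$ is locally square integrable and the integral~\eqref{T} converges.

\subsection{Mellin transform}

For $\bm{x} \in X$ and $\bm{y} \in X_\varepsilon$ with $0 < \varepsilon < 1/2$ we claim that
\begin{equation}\label{I}
	I_{\bm{x}}(\bm{y}) \equiv \int \dd^2 v \; G_{\bm{x}}(v) \, [v]^{g-1-y}
	= \frac{\pi^2 \, [-1]^{g+y} \, \bG(g - y)}{\bG(s + y) \, \bG(1 - y \pm x)} .
\end{equation}
Insert~\eqref{G} and apply the beta integral~\eqref{beta} twice, first in $v$ and then in~$t$:
\begin{align}
	\int \dd^2 v \; [v]^{g-1-y} \, [1 - vt]^{x-g} & = \pi \, \frac{\bG(g - y, \, 1 + x - g)}{\bG(1 + x - y)} \, [t]^{y-g}, \\[4pt]
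	\int \dd^2 t \; [t]^{x+y-1} \, [1 - t]^{s-x-1} & = \pi \, \frac{\bG(x + y, \, s - x)}{\bG(s + y)} .
\end{align}
The beta parameters have weights $(\frac{1}{2} - \varepsilon, \frac{1}{2})$ in the first line and $(\varepsilon, \frac{1}{2})$ in the second, so both integrals converge. Taking absolute values replaces every exponent by its weight. The same two steps therefore show that the double integral converges absolutely. It remains to use~\eqref{refl} in the form
\begin{equation}\label{refl-2}
	\bG(g - x, \, 1 + x - g) = [-1]^{g-x}, \qquad \bG(x + y) = \frac{[-1]^{x+y}}{\bG(1 - x - y)},
\end{equation}
and \eqref{I} follows. Its right hand side is even in $\bm{x}$, so injectivity of the Mellin transform also gives the symmetry $\Psi_{\bm{x}} = \Psi_{-\bm{x}}$.

\section{Joukowski map}\label{sec:J}

Let $\mathcal{H}$ be the space of functions in $\Lt(\mathbb{C}, \dd^2 t/|t|^2)$ with $F(-t) = (-1)^{2\sigma} F(t)$. Consider on it the two operators
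\begin{equation}\label{MJ}
	[\mathcal{M} F](\bm{x}) = \int \frac{\dd^2 t}{|t|^2} \; [t]^{2x} \, F(t), \qquad
	[J f](t) = \frac{1 - t^2}{1 + t^2} \; f\Bigl( t + \frac{1}{t} \Bigr) .
\end{equation}

For $t = e^{\rho + \imath\phi}$ and $x = k/2 + \imath\eta$ we have $\dd^2 t/|t|^2 = \dd\rho\,\dd\phi$ and $[t]^{2x} = e^{4\imath\eta\rho + 2\imath k\phi}$. Here $2k$ runs over all integers of the same parity as $2\sigma$. By the Plancherel theorem $\mathcal{M}/\pi$ is unitary from $\mathcal{H}$ onto $\Lt(X, \mathcal{D}\bm{x})$. It turns the inversion $t \mapsto 1/t$ into the reflection $\bm{x} \mapsto -\bm{x}$.

The map $r = t + 1/t$ is odd and two-to-one, it identifies $t$ with $1/t$, and
\begin{equation}
	\frac{\dd r}{r} = - \frac{1 - t^2}{1 + t^2} \, \frac{\dd t}{t} .
\end{equation}
Hence $J$ preserves $\mathcal{H}$ and $\|Jf\|^2 = 2\|f\|^2$. Its image consists of all $F \in \mathcal{H}$ with $F(1/t) = -F(t)$, because this condition says that $F(t)\,(1+t^2)/(1-t^2)$ is a function of $r$. Consequently,
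\begin{equation}\label{MJ-unit}
	\frac{1}{\sqrt{2}\,\pi} \, \mathcal{M} J \colon \; \mathcal{H} \to \Lt_{\mathrm{odd}}(X, \mathcal{D}\bm{x}) \quad \text{is unitary.}
\end{equation}

Next we evaluate the integral~\eqref{MJ} for $\mathcal{M} J f_{\bm{y}}$, where $f_{\bm{y}}(r) = [r]^{-2y}$ and $\bm{y} \in X_\varepsilon$ with $0 < \varepsilon < 1/4$. The substitution $q = -t^2$ gives
\begin{equation}
	[\mathcal{M} J f_{\bm{y}}](\bm{x}) = \frac{[-1]^{x+y}}{2} \int \dd^2 q \; (1 + q) \, [q]^{x+y-1} \, [1 - q]^{-2y-\Delta} .
\end{equation}
This is a sum of two beta integrals. Their parameters have weights $(\varepsilon, \frac{1}{2} - 2\varepsilon)$ and $(\frac{1}{2} + \varepsilon, \frac{1}{2} - 2\varepsilon)$, so both converge absolutely. By~\eqref{beta} the integral over $q$ equals $\pi \, \bG(\Delta' - 2y)$ times
\begin{equation}
	\frac{\bG(x+y)}{\bG(\Delta' + x - y)} + \frac{\bG(\Delta + x + y)}{\bG(1 + x - y)}
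	= \bigl( (x - y) + (x + y) \bigr) \, \frac{\bG(x+y)}{\bG(1 + x - y)},
\end{equation}
where we used the shift formula~\eqref{shift}. Together with~\eqref{refl-2} this yields
\begin{equation}\label{MJf}
	[\mathcal{M} J f_{\bm{y}}](\bm{x}) = \pi x \, \frac{\bG(\Delta' - 2y)}{\bG(1 - y \pm x)} .
\end{equation}

The same product $\bG(1 - y \pm x)$ occurs in~\eqref{I}. Comparing the two formulas we find
\begin{equation}\label{key}
	x \, I_{\bm{x}}(\bm{y}) = \pi \, \omega(\bm{y}) \, [\mathcal{M} J f_{\bm{y}}](\bm{x}), \qquad
	\omega(\bm{y}) = \frac{[-1]^{g+y} \, \bG(g - y)}{\bG(s + y, \, \Delta' - 2y)} .
\end{equation}
The factor $\omega$ does not depend on $\bm{x}$. Its three gamma functions have arguments of weights $\frac{1}{2} - \varepsilon$, $\frac{1}{2} + \varepsilon$ and $\frac{1}{2} - 2\varepsilon$. By Appendix~\ref{app:gamma}, $\omega$ is regular for $|\varepsilon| < 1/4$, and $|\omega| = 1$ on $X$.

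\section{Orthogonality and completeness}\label{sec:proof}

\subsection{Factorization of the transform}

To $h \in \Lt(X, \mathcal{D}\bm{y})$ we attach two Fourier integrals on the cylinder,
\begin{equation}\label{packets}
	\Phi(v) = \int_X \mathcal{D}\bm{y} \; h(\bm{y}) \, [v]^{g-1-y}, \qquad
	f(r) = \int_X \mathcal{D}\bm{y} \; h(\bm{y}) \, \omega(\bm{y}) \, [r]^{-2y} .
\end{equation}
Since $|[v]^{g-1-y}| = |v|^{-1}$ and $|\omega| = 1$ on $X$, the Plancherel theorem shows that $h \mapsto \Phi$ and $h \mapsto f$ are bijections onto $\Lt(\mathbb{C})$ and $\mathcal{H}$, with
\begin{equation}
	\|\Phi\|^2 = 2\pi^2 \, \|h\|^2, \qquad \|f\|^2 = \pi^2 \, \|h\|^2 .
\end{equation}
So $\Phi \mapsto \sqrt{2} f$ is unitary, and by~\eqref{MJ-unit} so is
\begin{equation}
	V \colon \; \Lt(\mathbb{C}) \to \Lt_{\mathrm{odd}}(X, \mathcal{D}\bm{x}), \qquad V \Phi = \frac{1}{\pi} \, \mathcal{M} J f .
\end{equation}
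Let us show that for compactly supported $\Phi \in \Lt(\mathbb{C})$ and almost all $\bm{x}$
\begin{equation}\label{fact}
	x \int \dd^2 v \; G_{\bm{x}}(v) \, \Phi(v) = \pi^2 \, [V \Phi](\bm{x}) .
\end{equation}

Denote by $\mathcal{S}$ the span of the functions $e^{\imath n \arg v} \, \chi(|v|)$ with $n \in \mathbb{Z}$ and $\chi \in C_c^\infty(0,\infty)$, and first take $\Phi \in \mathcal{S}$. Then
\begin{equation}\label{h}
	h(\bm{y}) = \frac{1}{2\pi^2} \int \dd^2 v \; \Phi(v) \, [v]^{y-g}
\end{equation}
vanishes for all but finitely many $m$, is entire in $\varepsilon + \imath\tau$, and decays faster than any power of $\tau$ in every strip. As $\omega$ is regular, Cauchy's theorem lets us replace $X$ by $X_{1/8}$ in both integrals~\eqref{packets}. On this contour the moduli of $[v]^{g-1-y}$ and $J f_{\bm{y}}$ do not depend on $\bm{y}$, and the integrals \eqref{I}, \eqref{MJf} converge absolutely. Fubini's theorem and~\eqref{key} now give
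\begin{equation}
	\begin{aligned}
		x \int \dd^2 v \; G_{\bm{x}}(v) \, \Phi(v)
		& = \int_{X_{1/8}} \! \mathcal{D}\bm{y} \; h(\bm{y}) \, x \, I_{\bm{x}}(\bm{y}) \\[4pt]
		& = \pi \int_{X_{1/8}} \! \mathcal{D}\bm{y} \; h(\bm{y}) \, \omega(\bm{y}) \, [\mathcal{M} J f_{\bm{y}}](\bm{x})
		= \pi \, [\mathcal{M} J f](\bm{x}),
	\end{aligned}
\end{equation}
which is~\eqref{fact}. Any compactly supported $\Phi \in \Lt(\mathbb{C})$ is an $\Lt$-limit of functions from $\mathcal{S}$ supported in a fixed disc. The left hand side of~\eqref{fact} passes to the limit pointwise by~\eqref{bound}, and the right hand side in $\Lt$. This proves~\eqref{fact}.

We return to the variable $z$ by means of the antiunitary operator
\begin{equation}
	[A\,\Phi](v) = 2|\gamma| \, [1 - v]^{g-s} \; \overline{\Phi(\gamma - 2\gamma v)} .
\end{equation}
Since $\dd^2 z = 4|\gamma|^2 \, \dd^2 v$, formulas \eqref{PsiG} and \eqref{fact} say that
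\begin{equation}\label{T-fact}
	\overline{[T\,\Phi](\bm{x})} = \frac{2\pi^2 |\gamma|}{x} \; [V A\,\Phi](\bm{x}) .
\end{equation}
The factor $2\pi^2|\gamma|/x$ is odd and its squared modulus is $1/\mu(\bm{x})$. Multiplication by it is therefore unitary from $\Lt_{\mathrm{odd}}(X, \mathcal{D}\bm{x})$ onto $\Lt_{\mathrm{even}}(X, \mu\,\mathcal{D}\bm{x})$. Hence $T$ extends to a unitary operator onto the latter space.

\subsection{Relations with delta functions}

Because $T$ preserves scalar products, for compactly supported $\Phi_1, \Phi_2 \in \Lt(\mathbb{C})$ we have
\begin{equation}\label{compl-2}
	\int_X \mathcal{D}\bm{x} \; \mu(\bm{x}) \, \langle \Phi_1 | \Psi_{\bm{x}} \rangle \, \langle \Psi_{\bm{x}} | \Phi_2 \rangle = \langle \Phi_1 | \Phi_2 \rangle .
\end{equation}
This is the completeness relation~\eqref{compl}.

For compactly supported $a \in \Lt(X, \mu\,\mathcal{D}\bm{x})$ define the wave packet and the even part
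\begin{equation}
	\Psi[a] = \int_X \mathcal{D}\bm{x} \; \mu(\bm{x}) \, a(\bm{x}) \, \Psi_{\bm{x}}, \qquad
	a^+(\bm{x}) = \frac{a(\bm{x}) + a(-\bm{x})}{2} .
\end{equation}
Let $\Phi \in \Lt(\mathbb{C})$ have compact support. The bound~\eqref{bound} justifies Fubini's theorem and $T\Phi$ is even, so
\begin{equation}
	\langle \Psi[a] \,|\, \Phi \rangle = \int_X \mathcal{D}\bm{x} \; \mu(\bm{x}) \, \overline{a^+(\bm{x})} \; [T\,\Phi](\bm{x}) = \langle T^{-1} a^+ | \Phi \rangle .
\end{equation}
Thus $\Psi[a] = T^{-1} a^+$ belongs to $\Lt(\mathbb{C})$, and for two such packets
\begin{equation}\label{orth-2}
	\langle \Psi[a_1] \,|\, \Psi[a_2] \rangle = \int_X \mathcal{D}\bm{x} \; \mu(\bm{x}) \; \overline{a_1(\bm{x})} \; \frac{a_2(\bm{x}) + a_2(-\bm{x})}{2} .
\end{equation}
This is the orthogonality relation~\eqref{orth}, and the theorem is proved.

\appendix

\section{Gamma function and beta integral}\label{app:gamma}

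For $a = n/2 + \lambda$ and $\bar{a} = -n/2 + \lambda$ with $n \in \mathbb{Z}$, Euler's reflection formula gives
\begin{equation}
	\bG(a) = \pm \frac{\Gamma(|n|/2 + \lambda)}{\Gamma(|n|/2 + 1 - \lambda)},
\end{equation}
with a sign depending only on $n$. Here $\Re\lambda = \wt(a)$. So for fixed $n$ both $\bG(a)$ and $1/\bG(a)$ are holomorphic in the strip $0 < \wt(a) < 1$, and by Stirling's formula they are polynomially bounded in its closed substrips. On the line $\wt(a) = 1/2$ the numerator and the denominator are complex conjugate, so $|\bG(a)| = 1$. The functional equations of $\Gamma$ become
\begin{gather}
	\label{refl}
	\bG(a) \, \bG(1 - a) = [-1]^a = (-1)^{a - \bar{a}}, \\[4pt]
	\label{shift}
	\bG(a + \Delta) = a \, \bG(a), \qquad \bG(a + \Delta') = -\bar{a} \, \bG(a) .
\end{gather}
The complex beta integral \cite{GGR}, \cite[Section~1.6]{MN} reads
\begin{equation}\label{beta}
	\int \dd^2 t \; [t]^{a-1} \, [1 - t]^{b-1} = \pi \, \frac{\bG(a) \, \bG(b)}{\bG(a + b)} .
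\end{equation}
It holds, with absolute convergence, whenever $a - \bar{a}, \, b - \bar{b} \in \mathbb{Z}$ and
\begin{equation}
	\wt(a) > 0, \qquad \wt(b) > 0, \qquad \wt(a) + \wt(b) < 1 .
\end{equation}

\section{Eigenvalue equations}\label{app:eigen}

This appendix is not used in the proof of the theorem. It shows that~\eqref{I} also implies
\begin{equation}\label{eigen}
	H^s \, \Psi_{\bm{x}} = x^2 \, \Psi_{\bm{x}}, \qquad \bar{H}^{\bar{s}} \, \Psi_{\bm{x}} = \bar{x}^2 \, \Psi_{\bm{x}}, \qquad z \neq \pm\gamma .
\end{equation}
Under~\eqref{PsiG} the operator~\eqref{H} acts on $G_{\bm{x}}$ as
\begin{equation}
	\mathsf{H} = (v\partial_v + g)^2 - \partial_v \, (v\partial_v + s + g - 1),
\end{equation}
whose transpose satisfies
\begin{equation}
	\mathsf{H}^{\mathrm{t}} \, [v]^{g-1-y} = y^2 \, [v]^{g-1-y} + (g - 1 - y)(s + y) \, [v]^{g-1-y-\Delta} .
\end{equation}
Hence, if $\Phi \in \mathcal{S}$ has the coefficient~\eqref{h}, then $(\mathsf{H}^{\mathrm{t}} - x^2)\,\Phi$ has the coefficient
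\begin{equation}
	(y^2 - x^2) \, h(\bm{y}) + (g - y)(s + y - 1) \, h(\bm{y} - \Delta) .
\end{equation}
Put $R(\bm{y}) = (y^2 - x^2) \, I_{\bm{x}}(\bm{y})$. By \eqref{I} and \eqref{shift},
\begin{equation}
	R(\bm{y}) = \frac{\pi^2 \, [-1]^{g+y} \, \bG(g - y)}{\bG(s + y) \, \bG(\Delta' - y \pm x)}, \qquad
	R(\bm{y} - \Delta) = -(g - y)(s + y - 1) \, I_{\bm{x}}(\bm{y}) .
\end{equation}
The first formula continues $R$ to a regular function in $|\varepsilon| < 1/2$. Since $X_{1/4} - \Delta = X_{-1/4}$, Fubini's and Cauchy's theorems give
\begin{equation}
	\int \dd^2 v \; G_{\bm{x}} \, (\mathsf{H}^{\mathrm{t}} - x^2) \, \Phi
	= \int_{X_{1/4}} \! \mathcal{D}\bm{y} \; R \, h - \int_{X_{-1/4}} \! \mathcal{D}\bm{y} \; R \, h = 0 .
\end{equation}
The space $\mathcal{S}$ is dense in $C_c^\infty(\mathbb{C} \setminus \{0\})$, so $\mathsf{H} G_{\bm{x}} = x^2 G_{\bm{x}}$ in the sense of distributions. For $v \neq 0, 1$ this equation is elliptic, so it holds classically. The second equation in~\eqref{eigen} is obtained in the same way with $\Delta$ and $\Delta'$ interchanged; the extra signs from~\eqref{shift} cancel in pairs.

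\end{document}
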